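\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{proof}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand\I{\mathsf{I}}
\newcommand\ot{\otimes}
\newcommand\al{\alpha}
\newcommand\lam{\lambda}
\newcommand\n{{-}}
\newcommand\At{\mathsf{At}}
\newcommand\Fsk{\mathbf{Fsk}}
\newcommand\Ord{\mathbf{Ord}_\bot}
\newcommand\tto{\Rightarrow}
\newcommand\id{\mathsf{id}}
\newcommand\shift{\mathsf{shift}}
\newcommand\IL{\mathsf{IL}}
\newcommand\IR{\mathsf{IR}}
\newcommand\otL{{\otimes}\mathsf{L}}
\newcommand\otR{{\otimes}\mathsf{R}}
\newcommand\scut{\mathsf{scut}}
\newcommand\ccut{\mathsf{ccut}}
\newcommand\sound{\mathsf{sound}}
\newcommand\cmplt{\mathsf{cmplt}}
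\newcommand\focus{\mathsf{focus}}
\newcommand\nf{\mathsf{nf}}
\newcommand\tr{\mathsf{tr}}
\newcommand\act{\triangleright}
\newcommand\sq[3]{#1 \mid #2 \longrightarrow #3}
\newcommand\sem[2]{\llbracket #1 \mid #2 \rrbracket}
\newcommand\pr[2]{\langle #1, #2 \rangle}
\newcommand\lv[1]{\lVert #1 \rVert}

\begin{document}

\title[A Short Proof of Skew Monoidal Coherence]{A Short Proof of Coherence for \\ Skew Monoidal Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uustalu, Veltri and Zeilberger proved that the maps of the free skew monoidal category correspond bijectively to the focused derivations of a sequent calculus. We give a short, self-contained proof of this coherence theorem that uses neither cut elimination nor any equation between cuts. Every map has a focused derivation because the unitors and the associator act on focused derivations by local rearrangement. It has only one because a focused derivation can be read off from the function it induces on occurrences of atoms and units. We recover the procedures for deciding equality of maps and enumerating homsets, as well as the completeness of the equational theory of derivations. The same argument proves Lack and Street's faithfulness theorem, with no appeal to the Tamari lattice.
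\end{abstract}

\maketitle

\section{Introduction}

A skew monoidal category, in the sense of Szlach\'anyi \cite{Szl}, has a unit, a tensor, two unitors and an associator obeying Mac~Lane's five laws \cite{ML}, but none of its structure maps need be invertible. Such categories describe bialgebroids \cite{Szl} and underlie relative monads \cite{ACU}. Without invertibility, parallel structural maps can differ: already $\rho_\I \circ \lam_\I$ need not be the identity of $\I \ot \I$. The coherence problem therefore asks for a description of the homsets of the free skew monoidal category.

The case without a unit goes back to Laplaza \cite{Lap}, and Uustalu \cite{Uus} settled the case where the codomain is a normal form. We know of two solutions to the whole problem. Lack and Street \cite{LS} built a model of the free skew monoidal category on one object from bracketing functions and the Tamari lattice, obtaining a faithful functor to a category of finite ordinals. Bourke and Lack \cite{BL} later made the maps of this model fully explicit. Uustalu, Veltri and Zeilberger \cite{UVZ}, extending Zeilberger's calculus for the Tamari order \cite{Zei}, showed that maps are in bijection with the \emph{focused} derivations of a sequent calculus. Their proof translates composition into cut. It must then eliminate two kinds of cut, establish eleven equations for the resulting operations, and show that the translations between three calculi respect equivalence of derivations and are mutually inverse. Most of these verifications are left to an Agda formalization.

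In this paper we prove the theorem of \cite{UVZ} by showing directly that the interpretation of focused derivations as maps is surjective and injective. For surjectivity it is enough to postcompose a focused derivation with a structural map. This affects only the succedent, whose shape dictates the relevant part of the derivation, so each of $\lam$, $\rho$ and $\al$ takes one line. For injectivity we follow the \emph{leaves} of the antecedent, meaning the occurrences of atoms and of the unit. As observed in \cite{UVZ:normal}, focused proof search makes only two kinds of choice, and we show that the destinations of the leaves reveal both. In particular, we never have to check that normalization respects the skew monoidal laws. They are checked only for finite ordinals, where they are evident.

The ingredients have precedents. The calculi, their interpretation and the focusing of cut-free derivations are those of \cite{UVZ}, and the ordinal model is that of \cite{LS}. Separating normal forms by a functor into a concrete category is a standard method in coherence theory \cite{KM,DP}. Letting generators act on normal forms is van der Waerden's device \cite{vdW}; the related technique of normalization by evaluation is applied to coherence in \cite{BD,Uus,UVZ:closed}. Our injectivity lemma extends the uniqueness of focused derivations in the unit-free calculus \cite{Zei}. What we believe to be new is the pair of Lemmata~\ref{lem:action} and~\ref{lem:separation}, and the observation that they suffice. No result of the papers just cited is assumed.

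The plan is as follows. Section~\ref{sec:skew} recalls skew monoidal categories and proves the few equations we need. Sections~\ref{sec:calculus} and~\ref{sec:focusing} present the sequent calculus and its focused derivations. Section~\ref{sec:coherence} proves the coherence theorem and its consequences. Section~\ref{sec:comparison} compares the argument with the earlier ones and checks that our normal forms are those computed in \cite{UVZ}. Section~\ref{sec:conclusion} concludes.

\section{Skew Monoidal Categories}
\label{sec:skew}

A \emph{skew monoidal category} consists of a category, an object $\I$, a bifunctor $\ot$ and natural transformations
\[
\lam_A : \I \ot A \to A, \qquad
\rho_A : A \to A \ot \I, \qquad
\al_{A,B,C} : (A \ot B) \ot C \to A \ot (B \ot C)
\]
such that
\begin{gather*}
\text{(a)}\ \ \lam_\I \circ \rho_\I = \id, \qquad
\text{(b)}\ \ (\id \ot \lam) \circ \al \circ (\rho \ot \id) = \id, \\
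\text{(c)}\ \ \lam \circ \al = \lam \ot \id, \qquad
\text{(d)}\ \ \al \circ \rho = \id \ot \rho, \\
\text{(e)}\ \ \al \circ \al = (\id \ot \al) \circ \al \circ (\al \ot \id).
\end{gather*}

\begin{example}[\cite{LS}]\label{ex:ord}
Let $\Ord$ be the category of finite non-empty ordinals and monotone functions preserving the first element. Take ordinal sum as the tensor and $1$ as the unit. Let $\al$ be the identity and $\rho : m \to m+1$ the inclusion. Let $\lam : 1+m \to m$ be the identity on the summand $m$ and send the extra element to the first element of $m$.

Naturality is clear for $\al$ and $\rho$, and holds for $\lam$ because maps preserve first elements. Law (a) compares maps into $1$. In (b), the map $\rho \ot \id$ omits the middle summand of $m+1+n$, and $\id \ot \lam$ is the identity on the other two. Both sides of (c) are $\lam_{m+n}$, both sides of (d) are $\rho_{m+n}$, and both sides of (e) are identities.
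\end{example}

Fix a set $\At$ of \emph{atoms}, ranged over by $X$. \emph{Formulae} are generated by $A ::= X \mid \I \mid A \ot A$. \emph{Terms} $f : A \tto C$ are the well-typed expressions built from $\id$, $\lam$, $\rho$ and $\al$ by $\circ$ and $\ot$. Let $\doteq$ be the congruence on terms generated by the category laws, functoriality of $\ot$, naturality of $\lam$, $\rho$ and $\al$, and (a)--(e). The \emph{free skew monoidal category} $\Fsk(\At)$ has formulae as objects and terms modulo $\doteq$ as maps.

Interpreting every atom as $1$ gives a functor $\lv{-} : \Fsk(\At) \to \Ord$ that preserves the structure strictly. We regard $\lv{A}$ as the set of \emph{leaves} of $A$, that is, its occurrences of atoms and of $\I$, ordered from left to right. Every formula has at least one leaf.

A \emph{context} is a finite list of formulae. For $\Gamma = B_1,\dots,B_n$ put
\[
A \cdot \Gamma = (\cdots(A \ot B_1) \cdots) \ot B_n,
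\qquad
f \cdot \Gamma = (\cdots(f \ot \id_{B_1}) \cdots) \ot \id_{B_n}.
\]
Thus $(A \cdot \Gamma) \cdot \Delta = A \cdot (\Gamma,\Delta)$, and likewise for terms. Define $\varphi_{A,\Delta} : A \cdot \Delta \tto A \ot (\I \cdot \Delta)$ by
\[
\varphi_{A,()} = \rho, \qquad
\varphi_{A,(\Delta,B)} = \al \circ (\varphi_{A,\Delta} \ot \id_B).
\]
It is natural in $A$, since $\rho$ and $\al$ are natural. The \emph{pairing} of $f : A \tto C$ and $g : \I \cdot \Delta \tto D$ is
\[
\pr{f}{g} = (f \ot g) \circ \varphi_{A,\Delta} \;:\; A \cdot \Delta \tto C \ot D.
\]
The next lemma contains every use that we make of (a)--(e) in $\Fsk(\At)$. Each law is used once.

\begin{lemma}[Pairing]\label{lem:pairing}
For $f$ and $g$ as above, and all terms $h$ and $k$ of suitable types,
\begin{align}
(h \ot k) \circ \pr{f}{g} &\doteq \pr{h \circ f}{k \circ g}, \label{eq:ot}\\
\rho \circ f &\doteq \pr{f}{\id_\I}, \label{eq:rho}\\
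\lam \circ \pr{\id_\I}{g} &\doteq g, \label{eq:lam}\\
\al \circ \pr{\pr{f}{g}}{h} &\doteq \pr{f}{\pr{g}{h}}, \label{eq:al}\\
\pr{f \circ h}{g} &\doteq \pr{f}{g} \circ (h \cdot \Delta), \label{eq:nat}\\
\pr{\id_A}{\lam_B} &\doteq \id_{A \ot B}. \label{eq:eta}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eq:ot} is functoriality of $\ot$. Equations \eqref{eq:rho} and \eqref{eq:nat} follow from naturality of $\rho$ and of $\varphi$, and \eqref{eq:eta} is (b).

By naturality of $\lam$, equation \eqref{eq:lam} reduces to $\lam \circ \varphi_{\I,\Delta} \doteq \id$. For empty $\Delta$ this is (a). The induction step is
$\lam \circ \al \circ (\varphi_{\I,\Delta} \ot \id) \doteq (\lam \circ \varphi_{\I,\Delta}) \ot \id \doteq \id$, by (c).

For \eqref{eq:al}, fix $f$ and $g$. The equation holds for $h = \id_\I$, because \eqref{eq:rho}, (d) and \eqref{eq:ot} give
\[
\al \circ \pr{\pr{f}{g}}{\id_\I}
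\doteq \al \circ \rho \circ \pr{f}{g}
\doteq \pr{f}{\rho \circ g}
\doteq \pr{f}{\pr{g}{\id_\I}}.
\]
Next, the definition of $\varphi$ and naturality of $\al$ give, for any pairing $\pr{p}{q}$,
\begin{equation}\label{eq:step}
\pr{p}{q \ot \id_B} \doteq \al \circ (\pr{p}{q} \ot \id_B).
\end{equation}
So if \eqref{eq:al} holds for $h$, then it holds for $h \ot \id_B$:
\begin{align*}
\al \circ \pr{\pr{f}{g}}{h \ot \id}
&\doteq \al \circ \al \circ (\pr{\pr{f}{g}}{h} \ot \id)
  && \text{by \eqref{eq:step}}\\
&\doteq (\id \ot \al) \circ \al \circ (\pr{f}{\pr{g}{h}} \ot \id)
  && \text{by (e), hypothesis}\\
&\doteq (\id \ot \al) \circ \pr{f}{\pr{g}{h} \ot \id}
  && \text{by \eqref{eq:step}}\\
&\doteq \pr{f}{\pr{g}{h \ot \id}}
  && \text{by \eqref{eq:ot}, \eqref{eq:step}.}
\end{align*}
Hence \eqref{eq:al} holds for the identity of $\I \cdot \Lambda$, for every context $\Lambda$. To obtain it for an arbitrary $h : \I \cdot \Lambda \tto E$, postcompose this instance with $\id \ot (\id \ot h)$ and apply naturality of $\al$ and \eqref{eq:ot}.
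\end{proof}

\section{The Sequent Calculus and Its Traces}
\label{sec:calculus}

A sequent of \cite{UVZ} has the form $\sq{S}{\Gamma}{C}$. Here $\Gamma$ is a context, $C$ is a formula, and the \emph{stoup} $S$ is either a formula or empty, written $\n$. The cut-free rules are
\[
\infer[\shift]{\sq{\n}{A,\Gamma}{C}}{\sq{A}{\Gamma}{C}}
\qquad
\infer[\IL]{\sq{\I}{\Gamma}{C}}{\sq{\n}{\Gamma}{C}}
\qquad
\infer[\otL]{\sq{A \ot B}{\Gamma}{C}}{\sq{A}{B,\Gamma}{C}}
\]
\[
\infer[\id]{\sq{A}{~}{A}}{}
\qquad
\infer[\IR]{\sq{\n}{~}{\I}}{}
\qquad
\infer[\otR]{\sq{S}{\Gamma,\Delta}{A \ot B}}{\sq{S}{\Gamma}{A} & \sq{\n}{\Delta}{B}}
\]
We call the three rules of the first row \emph{left rules} and let $\ell$ range over them. Until Section~\ref{sec:comparison}, all derivations are cut-free.

Put $\sem{A}{\Gamma} = A \cdot \Gamma$ and $\sem{\n}{\Gamma} = \I \cdot \Gamma$. A derivation $d$ of $\sq{S}{\Gamma}{C}$ denotes a term $\sound\,d : \sem{S}{\Gamma} \tto C$, defined in the notation of the rules by
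\begin{gather*}
\sound\,\id_A = \id_A, \qquad \sound\,\IR = \id_\I, \\
\sound\,(\IL\,d) = \sound\,d, \qquad \sound\,(\otL\,d) = \sound\,d, \\
\sound\,(\shift\,d) = \sound\,d \circ (\lam_A \cdot \Gamma), \qquad
\sound\,(\otR(d,e)) = \pr{\sound\,d}{\sound\,e}.
\end{gather*}
Up to $\doteq$ this is the translation of \cite{UVZ}. There $\varphi$ is defined by recursion from the other end of $\Delta$, but both definitions unfold, by functoriality of $\ot$, to the same composite of one $\rho$ and then one $\al$ for each formula of $\Delta$.

By the \emph{leaves of an antecedent} $S \mid \Gamma$ we mean the leaves of the formulae in it. They are all the leaves of $\sem{S}{\Gamma}$, except for the initial $\I$ that stands for an empty stoup.

\begin{definition}
The \textbf{trace} $\tr\,d$ of a derivation $d$ of $\sq{S}{\Gamma}{C}$ is the restriction of the function $\lv{\sound\,d}$ to the leaves of the antecedent.
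\end{definition}

A trace thus sends each leaf of the antecedent to a leaf of the succedent, much like the leaf function of a proof net with units \cite{Hug}. It depends only on the $\doteq$-class of $\sound\,d$. The trace of $\id$ is the identity and that of $\IR$ is the empty function. For the other rules, we identify the leaves of a premise with the corresponding leaves of the conclusion, and write $+$ for disjoint union of functions.

\begin{lemma}[Traces]\label{lem:trace}
\leavevmode
\begin{enumerate}
\item[(i)] If the stoup of $d$ is a formula, then $\tr\,d$ sends its first leaf to the first leaf of the succedent.
\item[(ii)] We have $\tr\,(\shift\,d) = \tr\,d$ and $\tr\,(\otL\,d) = \tr\,d$, while $\tr\,(\IL\,d)$ extends $\tr\,d$ to the new leaf in the stoup.
\item[(iii)] We have $\tr\,(\otR(d,e)) = \tr\,d + \tr\,e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\lv{\sound\,d}$ is a map of $\Ord$. For (ii), the rules $\IL$ and $\otL$ leave the term unchanged, and $\lv{\lam_A \cdot \Gamma}$ is the identity on the leaves of $A$ and $\Gamma$. For (iii), since $\lv{\rho}$ is an inclusion and $\lv{\al}$ is an identity, $\lv{\varphi_{A,\Delta}}$ sends every leaf of $A$ or $\Delta$ to its copy in $A \ot (\I \cdot \Delta)$. The pairing then applies $\lv{\sound\,d} + \lv{\sound\,e}$.
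\end{proof}

\section{Equivalence and Focusing of Cut-Free Derivations}
\label{sec:focusing}

The equational theory of \cite{UVZ} is the congruence $\circeq$ on derivations generated by
\begin{gather*}
\id_\I \circeq \IL\,\IR, \qquad
\id_{A \ot B} \circeq \otL\,(\otR(\id_A, \shift\,\id_B)), \\
\otR(\ell\,d, e) \circeq \ell\,(\otR(d,e)) \quad \text{for each left rule } \ell.
\end{gather*}

\begin{lemma}\label{lem:sound}
If $d \circeq e$, then $\sound\,d \doteq \sound\,e$.
\end{lemma}

\begin{proof}
The second equation translates to \eqref{eq:eta}. The third, for $\ell = \shift$, translates to \eqref{eq:nat} with $h = \lam \cdot \Gamma$. In the remaining cases the two sides denote the same term.
\end{proof}

\begin{definition}
The \textbf{focused} derivations $d$ and the \textbf{right-focused} derivations $r$ are those generated by the grammar
\[
d ::= r \mid \ell\,d,
\qquad\qquad
r ::= \id_X \mid \IR \mid \otR(r,d).
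\]
\end{definition}

By induction, the stoup of a right-focused derivation is empty or an atom. The two classes are therefore exactly the $\mathsf{L}$-phase and $\mathsf{R}$-phase derivations of \cite{UVZ}, where the inclusion of the second in the first is written as a rule $\mathsf{switch}$. Note that \emph{the last rule of a right-focused derivation is determined by its succedent}: it is $\id$, $\IR$ or $\otR$ according as the succedent is an atom, $\I$ or a tensor.

Let $d$ and $e$ be focused, and let $e$ have an empty stoup. We define a focused derivation $d * e$ by moving $\otR$ above the final left rules of $d$:
\[
(\ell\,d) * e = \ell\,(d * e), \qquad r * e = \otR(r,e).
\]
We also define focused derivations $\eta_A$ of $\sq{A}{~}{A}$ by
\[
\eta_X = \id_X, \qquad
\eta_\I = \IL\,\IR, \qquad
\eta_{A \ot B} = \otL\,(\eta_A * \shift\,\eta_B).
\]
For an arbitrary derivation $d$, let $\focus\,d$ be the focused derivation obtained by recursively replacing each $\id_A$ with $\eta_A$ and each $\otR$ with $*$.

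\begin{lemma}[Focusing]\label{lem:focus}
We have $d * e \circeq \otR(d,e)$, $\eta_A \circeq \id_A$ and $\focus\,d \circeq d$.
\end{lemma}

\begin{proof}
The first claim follows from the third generating equation, by induction on $d$. The second then follows from the other two equations, by induction on $A$. The last follows from these two claims, by induction on $d$.
\end{proof}

\section{Existence and Uniqueness of Focused Derivations}
\label{sec:coherence}

We first show that the maps denoted by focused derivations are closed under postcomposition with arbitrary terms.

\begin{lemma}[Action]\label{lem:action}
From a term $h : C \tto D$ and a focused derivation $d$ of $\sq{S}{\Gamma}{C}$, one can compute a focused derivation $h \act d$ of $\sq{S}{\Gamma}{D}$ such that
\[
\sound\,(h \act d) \doteq h \circ \sound\,d.
\]
\end{lemma}

\begin{proof}
We use structural induction on $h$ and, for fixed $h$, on $d$. If the derivation ends in a left rule, put $h \act (\ell\,d) = \ell\,(h \act d)$. This is correct because a left rule either leaves the denoted term unchanged or precomposes it with a term that depends only on the antecedent.

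Otherwise the derivation is right-focused, and we put
\begin{align*}
\id \act r &= r, \\
(k \circ h) \act r &= k \act (h \act r), \\
(h \ot k) \act \otR(r,d) &= (h \act r) * (k \act d), \\
\rho \act r &= \otR(r,\IR), \\
\lam \act \otR(\IR,d) &= d, \\
\al \act \otR(\otR(r,d),e) &= \otR(r, d * e).
\end{align*}
These cases are exhaustive, because the succedent of a right-focused derivation determines its last rule, and the first premise of its $\otR$ is again right-focused. In the clause for $\lam$, the antecedent of $\IR$ is empty, so $d$ has the same antecedent as $\otR(\IR,d)$. In the clause for $\al$, the stoup of $d$ is empty, hence so is that of $d * e$. Thus every right-hand side is a focused derivation of the required sequent.

The first two clauses are correct by the category laws and the induction hypothesis. By Lemmata~\ref{lem:sound} and~\ref{lem:focus}, both $\otR$ and $*$ denote pairing. So the last four clauses are correct by \eqref{eq:ot} with the induction hypothesis, \eqref{eq:rho}, \eqref{eq:lam} and \eqref{eq:al}, respectively.
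\end{proof}

To reach every map, we act on a derivation that denotes the identity.

\begin{lemma}[Existence]\label{lem:existence}
From a term $f : \sem{S}{\Gamma} \tto C$ one can compute a focused derivation $\nf_{S,\Gamma}\,f$ of $\sq{S}{\Gamma}{C}$ such that $\sound\,(\nf_{S,\Gamma}\,f) \doteq f$.
\end{lemma}

\begin{proof}
Define derivations $u_{S,\Gamma}$ of $\sq{S}{\Gamma}{\sem{S}{\Gamma}}$ by
\[
u_{\n,()} = \IR, \qquad
u_{A,()} = \id_A, \qquad
u_{S,(\Gamma,B)} = \otR(u_{S,\Gamma}, \shift\,\id_B).
\]
Then $\sound\,u_{S,\Gamma} \doteq \id$, by \eqref{eq:eta} and induction on $\Gamma$. Put $\nf_{S,\Gamma}\,f = f \act \focus\,u_{S,\Gamma}$ and apply Lemmata~\ref{lem:sound}--\ref{lem:action}.
\end{proof}

For $f : A \tto C$ we abbreviate $\nf_{A,()}\,f$ to $\nf\,f$. Explicitly, $\nf\,f = f \act \eta_A$.

We turn to uniqueness. Reading a focused derivation from the root, there are two things that the sequent does not tell us: whether an empty stoup is filled by $\shift$, and where $\otR$ splits the context. The trace tells us both.

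\begin{lemma}[Separation]\label{lem:separation}
Two focused derivations of the same sequent with the same trace are equal.
\end{lemma}

\begin{proof}
First observe that the trace of a right-focused derivation sends no leaf of the \emph{context} to the first leaf of the succedent. Indeed, $\id_X$ and $\IR$ have empty contexts. For $\otR(r,d)$ with conclusion $\sq{S}{\Gamma,\Delta}{A \ot B}$, use Lemma~\ref{lem:trace}(iii): the leaves of $\Gamma$ avoid the first leaf of $A$ by induction, and those of $\Delta$ are sent into $B$. By contrast, the trace of $\shift\,d$ sends the first leaf of the context to the first leaf of the succedent, by Lemma~\ref{lem:trace}(i) and (ii).

It follows that the sequent $\sq{S}{\Gamma}{C}$ and the trace determine the last inference of a focused derivation.
\begin{itemize}
\item If $S$ is $\I$ or a tensor, the last rule is $\IL$ or $\otL$, respectively.
\item If $S$ is empty and some leaf of $\Gamma$ is sent to the first leaf of $C$, the last rule is $\shift$.
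\item In all other cases the derivation is right-focused, and $C$ determines the last rule. If $C = A \ot B$, the split of $\Gamma$ is determined too. Every formula of $\Gamma$ has a leaf, and by Lemma~\ref{lem:trace}(iii) it belongs to the first premise exactly when its leaves are sent into $A$.
\end{itemize}
So the two derivations end in the same rule, with the same sequents as premises. The traces of the premises are restrictions of the given trace, by Lemma~\ref{lem:trace}(ii) and (iii). The premises are derived by focused derivations, which are therefore equal by induction.
\end{proof}

\begin{theorem}[Coherence]\label{thm:coherence}
For all $S$, $\Gamma$ and $C$, the translation $\sound$ is a bijection from the focused derivations of $\sq{S}{\Gamma}{C}$ to the maps $\sem{S}{\Gamma} \to C$ of $\Fsk(\At)$. Its inverse is computed by $\nf_{S,\Gamma}$.
\end{theorem}

\begin{proof}
Derivations denoting the same map have the same trace, so $\sound$ is injective by Lemma~\ref{lem:separation}. By Lemma~\ref{lem:existence}, the map represented by $f$ has the preimage $\nf_{S,\Gamma}\,f$.
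\end{proof}

\begin{corollary}[Equational completeness]\label{cor:equational}
For derivations $d$ and $e$ of $\sq{S}{\Gamma}{C}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $d \circeq e$;
\item[(ii)] $\sound\,d \doteq \sound\,e$;
\item[(iii)] $\tr\,d = \tr\,e$;
\item[(iv)] $\focus\,d = \focus\,e$.
\end{enumerate}
Each $\circeq$-class contains exactly one focused derivation, and $\sound$ induces a bijection from these classes to the maps $\sem{S}{\Gamma} \to C$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:sound} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) holds by definition. By Lemmata~\ref{lem:sound} and~\ref{lem:focus}, $\focus$ preserves traces, so Lemma~\ref{lem:separation} gives (iii)$\Rightarrow$(iv). Lemma~\ref{lem:focus} gives (iv)$\Rightarrow$(i), and shows that each class contains a focused derivation. The rest follows from Theorem~\ref{thm:coherence}.
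\end{proof}

\begin{theorem}[Coherence: equality]\label{thm:equality}
For terms $f, g : A \tto C$,
\[
f \doteq g \iff \lv{f} = \lv{g} \iff \nf\,f = \nf\,g.
\]
In particular, equality of maps is decidable, and $\lv{-} : \Fsk(\At) \to \Ord$ is faithful.
\end{theorem}

\begin{proof}
The first condition implies the second because $\lv{-}$ is a functor. The second implies the third by Lemma~\ref{lem:separation}, since $\tr\,(\nf\,f) = \lv{f}$ by Lemma~\ref{lem:existence}. The third implies the first by Lemma~\ref{lem:existence}.
\end{proof}

\begin{theorem}[Coherence: enumeration]\label{thm:enumeration}
Root-first search for the focused derivations of $\sq{A}{~}{C}$ terminates with a finite list. Applying $\sound$ to this list yields exactly one term for each map $A \to C$ of $\Fsk(\At)$.
\end{theorem}

\begin{proof}
Let the weight of a sequent be twice its number of occurrences of $\I$ and $\ot$, plus one if its stoup is empty. In every rule, each premise has smaller weight than the conclusion, and a sequent is the conclusion of only finitely many rule instances. Recursion on the weight, following the grammar of focused derivations, thus lists each of them once. Now apply Theorem~\ref{thm:coherence}.
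\end{proof}

The search is effective whenever equality of atoms is decidable, and it then also decides whether a map $A \to C$ exists.

\begin{example}
The sequent $\sq{\I \ot \I}{~}{\I \ot \I}$ has two focused derivations. Acting on the first by $\lam$ and then by $\rho$ produces the second:
\begin{align*}
\eta_{\I \ot \I} &= \otL\,(\IL\,(\otR(\IR, \shift\,(\IL\,\IR)))), \\
\lam \act \eta_{\I \ot \I} &= \otL\,(\IL\,(\shift\,(\IL\,\IR))), \\
\rho \act (\lam \act \eta_{\I \ot \I}) &= \otL\,(\IL\,(\shift\,(\IL\,(\otR(\IR,\IR))))).
\end{align*}
The trace of the first line is the identity, and that of the last line sends both leaves to the first one. So $\I \ot \I$ has exactly two endomorphisms, $\id$ and $\rho \circ \lam$.
\end{example}

\section{Comparison with the Earlier Proofs}
\label{sec:comparison}

Corollary~\ref{cor:equational} gives the bijection of \cite[Theorem~3]{UVZ} together with \cite[Corollary~1]{UVZ}, and Theorem~\ref{thm:enumeration} is \cite[Theorem~6]{UVZ}. The equality theorem \cite[Theorem~5]{UVZ} is phrased in terms of a particular normalization function $\focus \circ \cmplt$, which passes through derivations with cuts. To recover that exact statement, we recall this function and check that it equals $\nf$. Nothing above depends on this check.

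The cut rules are
\[
\infer[\scut]{\sq{S}{\Gamma,\Delta}{C}}{\sq{S}{\Gamma}{A} & \sq{A}{\Delta}{C}}
\qquad
\infer[\ccut]{\sq{S}{\Delta_0,\Gamma,\Delta_1}{C}}{\sq{\n}{\Gamma}{A} & \sq{S}{\Delta_0,A,\Delta_1}{C}}
\]
and they are interpreted by
\begin{align*}
\sound\,(\scut(d,e)) &= \sound\,e \circ ((\sound\,d) \cdot \Delta), \\
\sound\,(\ccut(d,e)) &= \sound\,e \circ (\pr{\id_{\sem{S}{\Delta_0}}}{\sound\,d} \cdot \Delta_1).
\end{align*}
Any derivation $d$ with cuts can thus be replaced by the focused derivation $\nf_{S,\Gamma}\,(\sound\,d)$. So cut admissibility and focusing completeness \cite[Theorem~4]{UVZ} follow from Lemma~\ref{lem:existence}. Traces are defined as before, and Lemma~\ref{lem:trace} still holds. By the description of $\lv{\varphi}$ in its proof, either cut of $d$ into $e$ has the trace
\begin{equation}\label{eq:cut}
\tr\,e \circ (\id + \tr\,d + \id),
\end{equation}
where the first summand is empty in the case of $\scut$.

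The translation $\cmplt$ takes a term $A \tto C$ to a derivation of $\sq{A}{~}{C}$:
\begin{gather*}
\cmplt\,\id = \id, \qquad
\cmplt\,(g \circ f) = \scut(\cmplt\,f, \cmplt\,g), \\
\cmplt\,(f \ot g) = \otL\,(\otR(\cmplt\,f, \shift\,(\cmplt\,g))), \\
\cmplt\,\lam = \otL\,(\IL\,(\shift\,\id)), \qquad
\cmplt\,\rho = \otR(\id,\IR), \\
\cmplt\,\al = \otL\,(\otL\,(\otR(\id, \shift\,(\otR(\id, \shift\,\id))))).
\end{gather*}
The function $\focus$ is extended to a cut by focusing the premises and then removing the cut with the following steps \cite[Lemma~17]{UVZ}:
\begin{align*}
\scut(\ell\,d, e) &\rightsquigarrow \ell\,(\scut(d,e)), \\
\scut(\id_X, e) &\rightsquigarrow e, \\
\scut(\IR, \IL\,e) &\rightsquigarrow e, \\
\ccut(d, \shift\,e) &\rightsquigarrow \scut(d,e) \quad \text{if the shifted formula is the cut formula}, \\
\ccut(d, \ell\,e) &\rightsquigarrow \ell\,(\ccut(d,e)) \quad \text{otherwise}, \\
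\scut(\otR(r,d), \otL\,e) &\rightsquigarrow \ccut(d, \scut(r,e)), \\
\ccut(d, \otR(r,e)) &\rightsquigarrow \otR(\ccut(d,r), e) \ \text{ or } \ \otR(r, \ccut(d,e)).
\end{align*}
In the last step the cut goes to the premise containing the cut formula. The recursion terminates because each new cut has a smaller cut formula, or the same cut formula and premises of smaller total size.

\begin{proposition}\label{prop:agree}
For every term $f : A \tto C$ we have $\focus\,(\cmplt\,f) = \nf\,f$. Hence $f \doteq g$ if and only if $\focus\,(\cmplt\,f) = \focus\,(\cmplt\,g)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trace} and \eqref{eq:cut}, the six clauses for $\cmplt$ produce, on traces, the identity, composition, sum, $\lam$, $\rho$ and $\al$ of $\Ord$. Hence $\tr\,(\cmplt\,f) = \lv{f}$.

Each step $\rightsquigarrow$ preserves the trace. For the first five this is immediate from \eqref{eq:cut} and Lemma~\ref{lem:trace}(ii), except at the stoup leaf of the conclusion when $\ell = \IL$, where Lemma~\ref{lem:trace}(i) applies. In the sixth, both sides have the trace $\tr\,e \circ (\tr\,r + \tr\,d + \id)$. The seventh is functoriality of $+$. The replacements of $\id$ by $\eta$ and of $\otR$ by $*$ preserve traces as well, by Lemmata~\ref{lem:sound} and~\ref{lem:focus}. Since the trace of a derivation is determined by its last inference and the traces of its premises, the extended $\focus$ preserves traces.

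So $\focus\,(\cmplt\,f)$ and $\nf\,f$ are focused derivations with the trace $\lv{f}$, and they are equal by Lemma~\ref{lem:separation}. The second claim is now Theorem~\ref{thm:equality}.
\end{proof}

We can now say precisely what has been saved. The proof in Sections~\ref{sec:skew}--\ref{sec:coherence} shares with \cite{UVZ} the interpretation $\sound$ and the easy Lemmata~\ref{lem:sound} and~\ref{lem:focus}. It dispenses with the following parts of that paper:
\begin{itemize}
\item the two cut-elimination arguments (Lemmata~5 and~17 there);
\item the eleven equations between cuts (Lemma~6);
\item the proofs that the cut operations, $\cmplt$ and $\focus$ respect the congruences (Lemmata~8 and~19);
\item the inverses of the left rules, and the induction showing that translating a derivation to a term and back gives an equivalent derivation (Lemmata~10--12 and~16).
\end{itemize}
The action of terms replaces the first item, and Lemma~\ref{lem:separation} makes the others unnecessary. Indeed, by that lemma any equation between operations on focused derivations can be checked on traces, where $\shift$ is invisible and both cuts are the substitution \eqref{eq:cut}.

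For a single atom, the faithfulness in Theorem~\ref{thm:equality} is the coherence theorem of Lack and Street \cite{LS}. They construct a category over $\Ord$ and prove it free in stages, treating $\al$, then $\lam$, then the two together, then $\rho$ by duality, and finally the whole structure. We take only Example~\ref{ex:ord} from their work. Our argument can be shorter because focused derivations already list the maps, so we need not characterize the monotone functions that arise. For a characterization of these by bracketing functions, see \cite{LS,BL}.

\section{Conclusion and Future Work}
\label{sec:conclusion}

Coherence for skew monoidal categories comes down to two properties of focused derivations: the structure maps act on them, and their traces tell them apart. The first is a restatement of the five laws, through the pairing lemma. The second depends on counting units as leaves, on the same footing as atoms. Together they yield both the sequent calculus description of the free category and the faithful functor to ordinals.

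The proof has not been checked by machine, although its elementary inductions should lend themselves to formalization. It would also be interesting to adapt it to the partially normal and the closed calculi of \cite{UVZ:normal,UVZ:closed}. When a unitor is required to be invertible, $\Ord$ is no longer a model, so the first task there is to find another invariant that separates focused derivations.

\end{document}
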